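# A short proof of the Dubrovin–Minakov theorem on compact perturbations of the pole-free $P_I^2$ solution of KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubrovin and Minakov solved the KdV equation, by a Riemann–Hilbert problem, for compactly supported perturbations of the pole-free solution of $P_I^2$. We give a short proof based on one integral equation with a compact operator. The same equation handles perturbations of bounded variation. We also reprove their direct and converse scattering theorems, correcting a few side assertions.

## 1. Introduction

Let $U(x,t)$ be the real pole-free joint solution of $P_I^2$ and of
$$u_t+uu_x+\tfrac1{12}u_{xxx}=0 \tag{KdV}$$
constructed by Claeys and Vanlessen [CV]. It behaves like $\sqrt[3]{-6x}$ as $x\to\pm\infty$. Dubrovin and Minakov [DM] developed inverse scattering for the initial data
$$u_0=U(\cdot,t_0)+w,\qquad w\text{ real},\quad w=0\text{ outside }[A,B].$$

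We know of no other proof of their results. Menikoff [M] and Bondareva–Shubin [BS] obtained global solutions for smooth data of sublinear growth, but not the Riemann–Hilbert description or discontinuous data. Kong, Kotani and Zhang [KKZ] construct KdV flows for unbounded data, but their sufficient condition requires a one-sided bound, which $U$ violates. Related problems on a linear background are treated in [IS, CCR].

### Setting

Put $k=\lambda^{1/2}$ (principal branch), $\sigma_3=\operatorname{diag}(1,-1)$, $h^*(\lambda)=\overline{h(\bar\lambda)}$, and
$$\theta=\frac{k^7}{105}-\frac{tk^3}{3}+xk,\quad N=\frac{\lambda^{-\sigma_3/4}}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad L(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad R(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
Write $\theta_A,\theta_B$ for $\theta$ at $(A,t_0)$ and $(B,t_0)$. For $h$ defined off $\mathbb R$, the symbols $h_\pm$ denote its restrictions to $\pm\operatorname{Im}\lambda>0$, their boundary values, and their continuations. Estimates are for $\lambda\to\infty$, uniformly up to $\mathbb R$ and locally uniformly in $(x,t)$. The symbol $O(\lambda^{-\infty})$ means $O(\lambda^{-n})$ for every $n$.

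Let $\Sigma$ consist of $\mathbb R$ and the rays $\arg\lambda=\pm6\pi/7$, all oriented from left to right. Call $\Omega_\pm=\{6\pi/7<\pm\arg\lambda<\pi\}$ the *lenses*. Given $r$, set
$$\omega=1+i(r_+-r_-),\qquad \kappa_\pm=i/(1\pm ir_\pm).$$
The rays are indented, if necessary, to avoid the poles of $\kappa_\pm$. The following is Problem 2 of [DM], with its jump on the negative axis written as a product.

**Problem RH($r$).** Find a $2\times2$ matrix $F$, meromorphic off $\Sigma$ and continuous up to $\Sigma$, such that:

1. $F_{\rm left}=F_{\rm right}J$ on $\Sigma$. Here $J=R(\kappa_\pm)$ on the two rays, $J=L(-i\omega)$ on $(0,\infty)$, and $J=R(-\kappa_-)L(-i\omega)R(-\kappa_+)$ on $(-\infty,0)$.
2. $F$ has poles only at the poles of $\kappa_\pm$ in $\Omega_\pm$, and $FR(\pm\kappa_\pm)$ is bounded near them.
3. $F=(I+o(1))Ne^{\theta\sigma_3}$.

Beyond textbook analysis we use only the theorem that defines $U$, which is also the starting point of [DM].

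**Background** ([CV, Lemma 2.3]; for uniformity see also [C, §2.1]). *RH($0$) has a unique solution*
$$E=M_0Ne^{\theta\sigma_3},\qquad M_0=I+\mathbb A^0/\lambda+O(\lambda^{-2}).$$
*It is analytic for $(x,t)$ in a complex neighbourhood of $\mathbb R^2$. The expansion is locally uniform there, so it can be differentiated in $x,t$. One has $U=2\mathbb A^0_{11}-(\mathbb A^0_{12})^2$.*

Let $\varepsilon=\pm i$ in $\Omega_\pm$ and $\varepsilon=0$ elsewhere. Put $\Phi=ER(\varepsilon)$, and let $(e_l,e_r)$ be its first row. By Lemma 3 below, these functions solve $e_{xx}+2Ue=\lambda e$.

At $t=t_0$, let $f_l,f_r$ solve $f_{xx}+2u_0f=\lambda f$, with $f_l=e_l$ for $x<A$ and $f_r=e_r$ for $x>B$. The spectral functions are defined by
$$f_l=ae_l+be_r\quad(x>B),\qquad r=b/a.$$
We also put $c=i(a_--a_+)$ and $\alpha=-\int w\,dx$.

### Results

**Theorem 1** (direct problem; [DM, Theorem 1.3]). *Let $w$ have bounded variation. Then $f_r$, $f_{l\pm}$, $a_\pm$, $b_\pm$ are entire, $a_-=a_+^*$, $b_-=b_+^*$, and $a_+\ne0$ for $\operatorname{Im}\lambda\ge0$. Moreover:*

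- **(a)** $\omega=1/(a_+a_-)$. *Hence $r_+-r_-$ never equals $i$, and $\omega=1-2\operatorname{Im}r_+>0$ on $\mathbb R$.*
- **(b)** $a=1+\alpha/k+O(1/\lambda)$.
- **(c)** $r=O(k^{-n-2}e^{2\theta_B})$ *whenever $w^{(n)}$ has bounded variation, $n\ge0$.*
- **(d)** $c=-2\varepsilon\alpha/k+O(\lambda^{-1}e^{-2\theta_A})$.
- **(e)** $a_\pm(\lambda)=\exp\big(\mp\frac1{2\pi i}\int_{\mathbb R}\frac{\log\omega(s)}{s-\lambda}ds\big)$ *for $\pm\operatorname{Im}\lambda>0$. In the opposite half-plane, $a_\pm=1/(\omega a_\mp)$.*

**Theorem 2** (main theorem; [DM, Theorem 1.4]). *Let $w\in C^\infty$. For all real $x,t$, RH($r$) has a unique solution, and*
$$F=\big(I+\mathbb A/\lambda+O(\lambda^{-2})\big)Ne^{\theta\sigma_3}.$$
*The function $u=2\mathbb A_{11}-\mathbb A_{12}^2$ is a real $C^\infty$ solution of (KdV) on $\mathbb R^2$. It satisfies $u(\cdot,t_0)=u_0$.*

**Theorem 3** (converse; [DM, Theorem 1.5]). *Let $a_+$ be entire, with no zeros in the closed upper half-plane, and let $r_+$ be holomorphic near that half-plane. Put $a_-=a_+^*$ and $r_-=r_+^*$. Assume (a) on $\mathbb R$, the bound (c) for every $n$, and*
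$$a=1+O(1/k),\qquad c=O(k^{-1}e^{-2\theta_A}).$$
*Then RH($r$) is uniquely solvable and yields a smooth solution $u$ as in Theorem 2. The function $u(\cdot,t_0)$ equals $U(\cdot,t_0)$ outside $[A,B]$ and has spectral functions $a,r$.*

**Theorem 4** (the claim in the abstract of [DM]). *Let $w$ have bounded variation. Then RH($r$) is uniquely solvable for all real $x,t$. There is a real $C^\infty$ solution $u$ of (KdV) on $\{t\ne t_0\}$ such that*
$$\int_0^xu(y,t)\,dy\to\int_0^xu_0(y)\,dy\quad\text{as }t\to t_0,\text{ locally uniformly in }x.$$

Where Theorems 1–3 differ from the printed statements, the latter are misprinted, false, or cover only $r=0$. Section 7 proves this.

### What is new

The solvability proof in [DM] shifts the contour, inserts an Airy parametrix, and corrects the jump at the junction. It then uses $L^2$ singular integrals on a self-intersecting contour, a pseudo-inverse, an index computation, and Carlson's theorem. The direct problem uses steepest descent as $x\to\pm\infty$ and transformation kernels.

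We need none of these steps. We solve the jump exactly with cutoff functions and restore analyticity by one equation of the form identity plus compact. Jensen's inequality replaces Carlson's theorem. A homotopy excludes zeros of $a$, so no large-$x$ asymptotics are needed. Theorems 1–3 are proved in §§2–5. The precise attainment of initial data in Theorem 4 is not in [DM].

We borrow the $\bar\partial$ method [BC, MM], the positivity step of the vanishing lemma [Z, CV], and the Lax pair argument [ZS]. The triangular matrices used for Theorems 3 and 4 come from [DM], but no result of that paper is used.

## 2. Preliminaries

### The phase

With $\phi=\pi-|\arg\lambda|$,
$$\operatorname{Re}\theta=-\frac{|k|^7}{105}\sin\frac{7\phi}2+\frac{t|k|^3}3\sin\frac{3\phi}2+x|k|\sin\frac\phi2 .$$
Let $\mathcal S$ be the strip $|\operatorname{Im}\lambda|\le2$. For large $\lambda$ this formula gives:

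- **(P1)** In the lenses, $\operatorname{Re}\theta\le-\delta|k|^5|\operatorname{Im}\lambda|$ for some $\delta>0$.
- **(P2)** At the right end of $\mathcal S$, $e^{-\theta}=O(\lambda^{-\infty})$.
- **(P3)** At the left end of $\mathcal S$, $2\operatorname{Re}(\theta_y-\theta)=-(t-t_0)|k||\operatorname{Im}\lambda|+O(1)$ for $y=A,B$.

**Lemma 1.** *An entire function $g=O(\lambda^ne^{m\theta})$ with $m>0$ is zero.*

*Proof.* The mean of $\operatorname{Re}\theta$ over $|\lambda|=s$ is $-\frac{2}{735\pi}s^{7/2}+O(s^{3/2})$. So the circular means of $\log|g|$ tend to $-\infty$. For $g\not\equiv0$ they are finite and nondecreasing, by Jensen's formula. ∎

### Removing the lenses and poles

Put $S=R(\mp\kappa_\pm)$ in $\Omega_\pm$ and $S=I$ elsewhere. Conditions 1 and 2 of RH($r$) say exactly that $\Psi=FS^{-1}$ is holomorphic off $\mathbb R$, continuous up to $\mathbb R$, and satisfies
$$\Psi_+=\Psi_-L(-i\omega)\quad\text{on }\mathbb R. \tag{J}$$
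We call any such matrix or row a *solution of* (J).

For $r=0$, $S$ equals $S_0=R(-\varepsilon)$. So $\Phi$ solves (J) with $\omega=1$. Therefore $e_r$ and $e_{l\pm}$ are entire, and
$$e_{l+}-e_{l-}=-ie_r. \tag{1}$$
Also $\det\Phi=-1$ by Liouville's theorem, and $\Phi^*=\Phi$ by uniqueness.

Write $X^\theta=e^{\theta\sigma_3}Xe^{-\theta\sigma_3}$. By (P1), $S_0^\theta$ is bounded. Hence
$$\Phi=\lambda^{-\sigma_3/4}\,O(1)\,e^{\theta\sigma_3},\qquad \Phi X\Phi^{-1}=\|X^\theta\|\begin{pmatrix}O(1)&O(1/k)\\O(k)&O(1)\end{pmatrix}. \tag{2}$$

Suppose (c) holds. By (P1), $r\to0$ in the lenses, so $\kappa_\pm$ has finitely many poles there, and $(SS_0^{-1})^\theta=I+O(k^{-n-2})$. By (2),
$$F\,(Ne^{\theta\sigma_3})^{-1}=\Psi\Phi^{-1}\cdot\Phi SS_0^{-1}\Phi^{-1}\cdot M_0=\Psi\Phi^{-1}\big(I+O(k^{-n-1})\big)M_0. \tag{3}$$
Thus **RH($r$) is equivalent to (J) with $\Psi\Phi^{-1}\to I$.**

Call a matrix solution of (J) *admissible* if
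$$\Psi\Phi^{-1}=\begin{pmatrix}1+o(1)&o(1)\\O(1)&1+o(1)\end{pmatrix}.$$
By (2), a solution $Y\Phi H$ with $Y\to I$ and $H^\theta=I+O(1/k)$ is admissible.

**Lemma 2.** *Suppose an admissible solution $\Psi$ exists. Then every row solution $\psi$ with $\psi\Phi^{-1}\to0$ is zero. In particular, all admissible solutions have the same first row, and RH($r$) has at most one solution.*

*Proof.* By Liouville's theorem, $\det\Psi=-1$. So $\psi\Psi^{-1}$ is entire and tends to $0$. ∎

### The Lax pair

**Lemma 3.** *Let $\Psi=MNe^{\theta\sigma_3}T$ solve (J), with $T$ independent of $x,t$ and $\det T=1$. Suppose $\Psi$ is smooth in $(x,t)$, locally uniformly in $\lambda$. Suppose that $M=I+\mathbb A/\lambda+O(\lambda^{-2})$ and that this expansion can be differentiated in $x,t$.*

*Then $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are polynomials in $\lambda$, and $u=2\mathbb A_{11}-\mathbb A_{12}^2$ solves (KdV). The rows $\psi,\tilde\psi$ of $\Psi$ satisfy*
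$$\psi_x=\mathbb A_{12}\psi+\tilde\psi,\qquad \psi_{xx}+2u\psi=\lambda\psi. \tag{4}$$

*Proof.* Liouville's theorem gives $\det\Psi=-1$, so $\operatorname{tr}\mathbb A=0$. Put $p=\mathbb A_{11}$, $q=\mathbb A_{12}$ and $\Lambda=kN\sigma_3N^{-1}=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$. The matrices
$$P=\Psi_x\Psi^{-1}=(M_x+M\Lambda)M^{-1},\qquad Q=\Psi_t\Psi^{-1}=(M_t-\tfrac\lambda3M\Lambda)M^{-1}$$
have no jump, so they are entire. By Liouville's theorem,
$$P=\begin{pmatrix}q&1\\ \lambda-2p&-q\end{pmatrix},\qquad Q+\tfrac\lambda3P=\tfrac13\mathbb A_x .$$
The $1/\lambda$ term in the $(1,2)$ entry of $M_x+M\Lambda=PM$ gives $q_x=q^2-2p=-u$. The equations $\Psi_x=P\Psi$ and $\Psi_t=Q\Psi$ now give (4) and
$$\psi_t=\tfrac16u_x\psi-\tfrac13(\lambda+u)\psi_x.$$
The identity $\psi_{xxt}=\psi_{txx}$ then reads $(u_t+uu_x+\frac1{12}u_{xxx})\psi=0$, and $\psi\neq0$. ∎

The lemma applies to $\Phi$. In particular $e_r\,\partial_xe_l-e_l\,\partial_xe_r=-\det\Phi=1$.

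## 3. Proof of Theorem 1

Here $t=t_0$. The solutions $f_r,f_{l\pm}$ have entire Cauchy data, so they are entire. So are the Wronskians $a_\pm,b_\pm$. The symmetries follow from $\Phi^*=\Phi$.

**A first estimate.** Variation of constants gives
$$(f_l,f_r)=(e_l,e_r)H,\qquad H=\begin{pmatrix}1-2\int_{-\infty}^xwe_rf_l&2\int_x^\infty we_rf_r\\[2pt]2\int_{-\infty}^xwe_lf_l&1-2\int_x^\infty we_lf_r\end{pmatrix}.$$
By (2), $e_l=O(k^{-1/2}e^\theta)$ and $e_r=O(k^{-1/2}e^{-\theta})$. Since $\operatorname{Re}\theta$ is nondecreasing in $x$, Gronwall's inequality gives the same bounds for $f_l,f_r$. Therefore
$$H^\theta=I+O(1/k),\qquad f_l=e_l+O(k^{-3/2}e^\theta),\qquad f_r=e_r+O(k^{-3/2}e^{-\theta}). \tag{5}$$
Taking $x>B$ gives
$$a=1-2\int we_rf_l,\qquad b=2\int we_lf_l.$$

**The scattering relation.** The Wronskian $\det H$ is constant in $x$, and it equals $a$. So for $x<A$ we have $f_r=c'e_l+ae_r$, where $c'=2\int we_rf_r$ is entire. Comparing the two half-planes with (1) gives $c'=c$. It also gives
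$$f_r=i(a_-f_{l+}-a_+f_{l-}), \tag{6}$$
first for $x<A$ and hence for all $x$.

**No zeros.** If $a_+(s)=0$ with $s$ real, then $a_-(s)=0$. By (6), $f_r(\cdot,s)\equiv0$, which is impossible.

Now replace $w$ by $\tau w$, $0\le\tau\le1$. The function $a_+$ depends continuously on $\tau$, has no real zeros, and is $1+O(1/k)$ in the upper half-plane uniformly in $\tau$. By the argument principle, its number of zeros there is constant. For $\tau=0$ it has none.

**Parts (a) and (e).** Divide (6) by $a_+a_-$ and take $x>B$. Using (1), we get (a). Then (6) says that the row $(f_l/a,f_r)$ solves (J), and so does its $x$-derivative $(e_l,e_r)_xH\operatorname{diag}(1/a,1)$. By (4) for $\Phi$ and by (5),
$$\Phi H\operatorname{diag}(1/a,1)\ \text{ is an admissible solution with first row }(f_l/a,f_r). \tag{7}$$
The function equal to $\pm\log a_\pm$ in $\pm\operatorname{Im}\lambda>0$ is $O(1/k)$ and has additive jump $-\log\omega$. Cauchy's formula gives (e).

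**Part (c).** Suppose $h$ vanishes outside $[A,B]$ and $h^{(n)}$ has total variation $O(1)$. Integrating by parts $n+1$ times gives
$$\int he^{2\theta}dx=O(k^{-n-1}e^{2\theta_B}),\qquad \int he^{-2\theta}dx=O(k^{-n-1}e^{-2\theta_A}). \tag{8}$$
The first row of $E$ is $(e_l,\tilde e)$, where $\tilde e=e_r-\varepsilon e_l$. Write
$$e_l=(2k)^{-1/2}e^\theta\nu,\qquad \tilde e=(2k)^{-1/2}e^{-\theta}\tilde\nu,\qquad f_l=(2k)^{-1/2}e^\theta\mu .$$
The functions $\nu,\tilde\nu=(M_0)_{11}\pm k(M_0)_{12}$ are $1+O(1/k)$, with bounded $x$-derivatives of all orders. The function $\mu$ is bounded, equals $\nu$ for $x<A$, and satisfies
$$(\partial_x+2k)\mu^{(j+1)}=-2(u_0\mu)^{(j)},\qquad 0\le j\le n .$$
Integrate from $A-1$ and use $\operatorname{Re}k\ge0$. By induction, $\mu',\dots,\mu^{(n+1)}$ are bounded. So (8) applies to $b=k^{-1}\int w\mu\nu e^{2\theta}$, which proves (c).

**Parts (b) and (d).** By (5),
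$$a=1-2\int we_le_r+O(1/\lambda),\qquad c=2\int we_r^2+O(\lambda^{-1}e^{-2\theta_A}).$$
Substitute $e_r=\tilde e+\varepsilon e_l$. We have $2\int we_l\tilde e=-\alpha/k+O(1/\lambda)$. By (8) with $n=0$,
$$\int we_l^2=O(\lambda^{-1}e^{2\theta_B}),\qquad \int w\tilde e^2=O(\lambda^{-1}e^{-2\theta_A}).$$
Where $\varepsilon\ne0$, (P1) gives $|e^{\theta_B}|\le1\le|e^{-\theta_A}|$. This proves (b) and (d). ∎

## 4. The integral equation

Let $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. For $h$ supported in $\mathcal S$, put
$$\mathcal Ch(\lambda)=\frac1\pi\iint_{\mathcal S}\frac{h(\zeta)}{\lambda-\zeta}\,dA(\zeta),\qquad\text{so that}\quad \bar\partial\,\mathcal Ch=h.$$
The functions $\mathcal Ch$ with $|h|\le\langle\zeta\rangle^{-1/3}$ are equicontinuous, with the usual modulus $O(\delta\log\frac1\delta)$. They also satisfy
$$|\mathcal Ch(\lambda)|\le \mathrm{const}\cdot\langle\lambda\rangle^{-1/4}. \tag{9}$$
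Indeed, splitting the integral at $|\zeta|=|\lambda|/2$ and $|\zeta|=2|\lambda|$ gives $O(|\lambda|^{-1/3}\log|\lambda|)$.

If $h=O(\zeta^{-\infty})$, two applications of the identity $\lambda\,\mathcal Ch=\frac1\pi\iint h+\mathcal C(\zeta h)$ give
$$\mathcal Ch=\frac1{\pi\lambda}\iint h+O(\lambda^{-2}). \tag{10}$$

A *corrector* is an $SL_2(\mathbb C)$-valued function $G=G^*$ of $\lambda$ alone, smooth on each closed half-plane and holomorphic outside $\mathcal S$, such that
$$L(-i)G_+=G_-L(-i\omega)\quad\text{on }\mathbb R. \tag{11}$$
Then $\Phi G$ has the jump (J), but it need not be holomorphic. To repair this, we seek a bounded continuous matrix $Y$ on $\mathbb C$ with
$$Y+\mathcal C(YW)=I,\qquad W=\Phi\,(\bar\partial G)G^{-1}\Phi^{-1}. \tag{12}$$
For such $Y$, we have $\bar\partial(Y\Phi G)=(\bar\partial Y+YW)\Phi G=0$ off $\mathbb R$. So $\Psi=Y\Phi G$ solves (J).

**Proposition.** *Let $\omega>0$ on $\mathbb R$. Let $G$ be a corrector such that, on an open set of $(x,t)$,*
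$$G^\theta=I+O(1/k),\qquad(\bar\partial G)^\theta=O(\lambda^{-\infty}).$$
*Then (12) has a unique solution there. The matrix $\Psi=Y\Phi G$ is admissible and satisfies the hypotheses of Lemma 3, with $M=YM_0$ and with the real matrix*
$$\mathbb A=\mathbb A^0-\frac1\pi\iint YW. \tag{13}$$

*Proof.* By (2), $W=O(\lambda^{-\infty})$. By (9) and the Arzelà–Ascoli theorem, $Y\mapsto\mathcal C(YW)$ is compact on bounded continuous functions. By the Fredholm alternative, (12) is uniquely solvable if every row $y$ with $y+\mathcal C(yW)=0$ is zero.

For such a row, (10) gives $y=O(1/\lambda)$. The row $(g,f)=y\Phi G$ solves (J), so $f$ is entire and $g_+-g_-=-i\omega f$. By (2),
$$g=O(\lambda^{-3/4}e^\theta),\qquad f=O(\lambda^{-3/4}e^{-\theta}).$$
Hence $gf^*=O(\lambda^{-3/2})$. Cauchy's theorem in each half-plane gives
$$0=\int_{\mathbb R}(g_+-g_-)\bar f\,ds=-i\int_{\mathbb R}\omega|f|^2ds .$$
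So $f=0$. Then $g$ is entire, and $g=0$ by Lemma 1. Thus $y=0$.

The solution $Y$ tends to $I$, so $\Psi$ is admissible. Uniqueness gives $Y^*=Y$.

Let $P_0,Q_0$ be the polynomial matrices of Lemma 3 for $\Phi$. Then $W_x=[P_0,W]$ and $W_t=[Q_0,W]$, so all $(x,t)$-derivatives of $W$ are $O(\lambda^{-\infty})$. The operator in (12) is therefore smooth in norm, and so is its inverse. Hence $Y$ is smooth in $(x,t)$ in the supremum norm.

Applying (10) to $YW$ and its derivatives gives the differentiable expansion
$$Y=I-\frac1{\pi\lambda}\iint YW+O(\lambda^{-2}).$$
Since $\Psi=YM_0Ne^{\theta\sigma_3}S_0^{-1}G$ and $(YM_0)^*=YM_0$, the remaining claims follow. ∎

## 5. Proofs of Theorems 2 and 3

By Theorem 1, the spectral functions of a smooth $w$ satisfy the hypotheses of Theorem 3. We assume only those hypotheses.

**The corrector.** By (P2), $c\to0$ at the right end of $\mathcal S$, so both $a_+$ and $a_-$ tend to $1$ there. Choose $s_0$ such that $|a_\pm-1|\le\frac12$ on $\mathcal S\cap\{\operatorname{Re}\lambda\ge s_0\}$. Take smooth functions $\eta,\chi:\mathbb R\to[0,1]$ such that:

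- $\eta=0$ on $(-\infty,s_0]$ and $\eta=1$ on $[s_0+1,\infty)$;
- $\chi$ is even, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$.

Put
$$\chi_1=(1-\eta(\operatorname{Re}\lambda))\,\chi(\langle\lambda\rangle\operatorname{Im}\lambda),\qquad \chi_2=\eta(\operatorname{Re}\lambda)\,\chi(\operatorname{Im}\lambda),$$
and, for $\pm\operatorname{Im}\lambda\ge0$,
$$G=L(\rho),\qquad \rho=\chi_1r\pm\tfrac i2\chi_2(1-\omega). \tag{14}$$
On the support of $\chi_2$, $\omega$ means the bounded holomorphic function $1/(a_+a_-)$.

On $\mathbb R$ we have $\chi_1+\chi_2=1$, so $\rho_+-\rho_-=i(1-\omega)$. This is (11), so $G$ is a corrector.

On the support of $\chi_1$, $|k||\operatorname{Im}\lambda|$ is bounded. So $re^{-2\theta}=O(\lambda^{-\infty})$ there, by (c) and (P3). On the support of $\chi_2$, (P2) applies. The derivatives of the cutoffs grow at most polynomially. Hence, for all $(x,t)$,
$$G^\theta=I+O(\lambda^{-\infty}),\qquad(\bar\partial G)^\theta=O(\lambda^{-\infty}).$$

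**Existence, uniqueness and KdV.** The Proposition applies on $\mathbb R^2$. By (2) and (3), $F=Y\Phi GS$ solves RH($r$) and has the stated expansion. It is unique by Lemma 2. By Lemma 3, $u$ is a real smooth solution of (KdV).

Now let $\psi$ be the first row of $\Psi=Y\Phi G$ at $t=t_0$.

**Initial data in Theorem 2.** By (7) and Lemma 2, $\psi=(f_l/a,f_r)$. So $\psi_{xx}+2u_0\psi=\lambda\psi$. Comparing with (4) gives $u(\cdot,t_0)=u_0$. ∎

**Spectral data in Theorem 3.** Put $D(d,h)=\left(\begin{smallmatrix}1/d&h\\0&d\end{smallmatrix}\right)$. Multiplying out shows that
$$L(-i)D(d_+,h)=D(d_-,h)\,L\Big(\frac{-i}{d_+d_-}\Big)\quad\text{if }d_+-d_-=ih. \tag{15}$$
So $\Phi D(a,c)$ solves (J), and so does $\Phi L(r)$. At $t=t_0$, the assumed bounds make the first admissible for $x<A$ and the second admissible for $x>B$. By Lemma 2,
$$\psi=(e_l/a,\ ce_l+ae_r)\quad(x<A),\qquad \psi=(e_l+re_r,\ e_r)\quad(x>B).$$
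By (4), $u(\cdot,t_0)=U(\cdot,t_0)$ outside $[A,B]$. The left Jost solution of $u(\cdot,t_0)$ is $a\psi_1$, which equals $ae_l+ar\,e_r$ for $x>B$. So the spectral functions are $a$ and $r$. ∎

## 6. Proof of Theorem 4

Only the corrector changes. Widen the first cutoff to $\chi_1=(1-\eta(\operatorname{Re}\lambda))\chi(\operatorname{Im}\lambda)$. For $t\ge t_0$, use (14) and put $\beta=0$. For $t\le t_0$, put $\beta=\alpha$ and use
$$G=D(d_\pm,\chi_1c)\,L\Big(\pm\frac i2\Big(\frac1{d_+d_-}-\omega\Big)\Big),\qquad d_\pm=a_\pm\mp\tfrac i2\chi_2c .$$
Off the support of $\chi_2$, the last factor is $I$. On that support, $d_\pm$ are convex combinations of $a_+$ and $a_-$, so they do not vanish. Since $d_+-d_-=i\chi_1c$ on $\mathbb R$, (15) shows that $G$ is a corrector.

In both cases we claim that, locally uniformly up to $t=t_0$,
$$(S_0^{-1}GS_0)^\theta=I-\frac{\beta\sigma_3}k+O(1/\lambda),\qquad(\bar\partial G)^\theta=O\big(\lambda^{-1}e^{-|t-t_0||k|}\big)+O(\lambda^{-\infty}). \tag{16}$$
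By (P2) and (d), the terms involving $\chi_2$ contribute $O(\lambda^{-\infty})$. At the left end of $\mathcal S$, $\bar\partial\chi_1$ vanishes for $|\operatorname{Im}\lambda|<1$. So for $t\ge t_0$, (16) follows from (c) with $n=0$ and (P3).

For $t\le t_0$, the diagonal entries are given by (b). In the lenses, the $(1,2)$ entry of $(S_0^{-1}GS_0)^\theta$ is
$$e^{2\theta}\big(\chi_1c+\varepsilon(a-1/a)\big)=e^{2\theta}\Big(\chi_1\big(c+\tfrac{2\varepsilon\alpha}k\big)+(1-\chi_1)\tfrac{2\varepsilon\alpha}k+O(1/\lambda)\Big).$$
The first term is controlled by (d) and (P3). For the second, (P1) gives $e^{2\theta}=O(\lambda^{-\infty})$ where $|\operatorname{Im}\lambda|\ge1$. The same facts bound $e^{2\theta}c\,\bar\partial\chi_1$. This proves (16).

**Solvability.** For $t\ne t_0$, the Proposition applies and gives a real smooth solution $u$ of (KdV). Up to $t=t_0$, (2) and (16) give
$$W=O(\lambda^{-1/2}),\qquad W_{12}=O(\lambda^{-3/2}),\qquad W_{22}=O(\lambda^{-1}).$$
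So $W$ is continuous in $(x,t)$ in the norm $\sup\langle\lambda\rangle^{1/3}|W|$. The operator $Y\mapsto\mathcal C(YW)$ is therefore compact and norm-continuous up to $t=t_0$.

At $t=t_0$, a null row $y$ of (12) tends to $0$ by (9). Then $y\Phi G=0$, by (7) and Lemma 2. Thus $Y$ exists and is continuous up to $t=t_0$, with $Y-I=O(\lambda^{-1/4})$.

By (16), $\Phi G\Phi^{-1}\to L(-\beta)$. So $L(\beta)Y\Phi GS$ is the unique solution of RH($r$).

**Initial data.** We have
$$(YW)_{12}=Y_{11}W_{12}+Y_{12}W_{22}=O(\lambda^{-5/4}),$$
which is integrable on $\mathcal S$. By (13), $\mathbb A_{12}$ extends continuously to $t=t_0$ from each side.

Fix a nonreal $\lambda$. By (4), both $\psi$ and $\psi_x$ converge locally uniformly as $t\to t_0$. By (7) and Lemma 2, the limit of $\psi$ is $(f_l/a,f_r)$.

Near any given $x$, choose an entry $f$ of $\psi$ whose limit does not vanish. Then $m=f_x/f$ converges uniformly there. We have $2u=\lambda-m_x-m^2$, and the limit of $m$ satisfies the same equation with $u_0$. Integrating in $x$ proves the claim. ∎

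## 7. Differences from the printed statements

**(i)** The limit defining $\mathbb A$ in [DM, Theorems 1.4 and 1.5] lacks a factor $\lambda$. As printed, it is zero.

**(ii)** Theorem 1.3 of [DM] asserts that $r_+$ is entire, that $a_+$ has no zeros in $\mathbb C$, and that (c) holds for $r_+$ in all directions. Each assertion forces $w=0$ almost everywhere.

The first two are equivalent, since $a_+$ and $b_+$ have no common zero. By (b) and (d), $a_+$ has finite order. If it has no zeros, it is the exponential of a polynomial. Then (b) gives $a_+=1$, so $\omega=1$.

Under the third assertion, $r_+$ has finitely many poles. Multiplying by a polynomial and applying Lemma 1 gives $r_+=0$, so again $\omega=1$.

When $\omega=1$, $\Phi$ itself is admissible. By (7) and Lemma 2, $f_r=e_r$, so $w=0$ almost everywhere.

Thus every nontrivial perturbation has resonances (zeros of $a_+$ in the lower half-plane), as for the Stark operator [K]. Lemma 1 also shows that the printed hypotheses of [DM, Theorem 1.5] allow only $r=0$. Our Theorem 3 includes that case, and its hypotheses hold for every smooth compactly supported perturbation.

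**(iii)** The bound $\operatorname{Im}r_+(s)=O(1/|s|)$ of [DM] holds as $s\to-\infty$, by (c). As $s\to+\infty$, (a) and (b) give $\operatorname{Im}r_+(s)=\alpha/\sqrt s+O(1/s)$. Similarly, their version of (d) omits the term $-2\varepsilon\alpha/k$, which dominates on the negative axis. These two printed estimates hold exactly when $\int w=0$.

## References

- [BC] R. Beals, R. Coifman, The D-bar approach to inverse scattering and nonlinear evolutions, *Physica D* 18 (1986).
- [BS] I. Bondareva, M. Shubin, Growing asymptotic solutions of the Korteweg–de Vries equation and of its higher analogues, *Dokl. Akad. Nauk SSSR* 267 (1982).
- [C] T. Claeys, Pole-free solutions of the first Painlevé hierarchy and non-generic critical behavior for the KdV equation, *Physica D* 241 (2012); arXiv:1107.0214.
- [CCR] M. Cafasso, T. Claeys, G. Ruzza, Airy kernel determinant solutions to the KdV equation and integro-differential Painlevé equations, arXiv:2010.07723.
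- [CV] T. Claeys, M. Vanlessen, The existence of a real pole-free solution of the fourth order analogue of the Painlevé I equation, *Nonlinearity* 20 (2007); arXiv:math-ph/0604046.
- [DM] B. Dubrovin, A. Minakov, On a class of compact perturbations of the special pole-free joint solution of KdV and $P_I^2$, arXiv:1901.07470.
- [IS] A. Its, V. Sukhanov, A Riemann–Hilbert approach to the inverse problem for the Stark operator on the line, *Inverse Problems* 32 (2016).
- [K] E. Korotyaev, Resonances for 1d Stark operators, arXiv:1703.10820.
- [KKZ] X. Kong, S. Kotani, S. Zhang, Global flows for the KdV hierarchy with initial conditions having no restriction on Schrödinger spectra, arXiv:2611.29422.
- [M] A. Menikoff, The existence of unbounded solutions of the Korteweg–de Vries equation, *Comm. Pure Appl. Math.* 25 (1972).
- [MM] K. McLaughlin, P. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, *Int. Math. Res. Pap.* (2006).
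- [Z] X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* 20 (1989).
- [ZS] V. Zakharov, A. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, *Funct. Anal. Appl.* 13 (1979).
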